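# Linearizing the tower of generalized extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskandari classified the objects with a given associated graded $A$ in a filtered abelian category by a tower of torsors. We embed this tower canonically in a linear representation of $\operatorname{Aut}(A)$, with no further hypothesis. Under a semisimplicity hypothesis that cannot be dropped, we trivialize all the torsors equivariantly and describe each level by equations. We give a necessary and sufficient condition for a positive answer to Eskandari's question on lifting automorphisms: the answer is yes for motives and no in general. Finally, we classify motives with given associated graded and any prescribed graded unipotent radical, and we confirm an expectation of Eskandari on blended extensions with smallest radical.

## 1. Introduction

### 1.1. Setting

Let $K$ be a commutative ring, possibly $\mathbb Z$, and let $\mathbf T$ be a $K$-linear abelian category. We take $\mathbf T$ essentially small, enlarging the universe if necessary. We assume that $\mathbf T$ has a *weight filtration* $W_\bullet$, that is, an increasing, $\mathbb Z$-indexed, functorial, exact filtration that is finite on each object.

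Fix nonzero pure objects $A_1,\dots,A_k$ of weights $w_1<\dots<w_k$, with $k\ge2$. Put
$$A=\bigoplus_r A_r,\qquad E_{ij}=\operatorname{Ext}^1(A_j,A_i)\quad(i<j).$$
Let $S'(A)$ be the set of isomorphism classes of pairs $(X,\phi:\operatorname{Gr}X\xrightarrow{\sim}A)$. Then $S(A)=S'(A)/\operatorname{Aut}(A)$ classifies the objects with associated graded isomorphic to $A$.

A *generalized extension* $X$ of level $\ell$ [E1, §3.4] is a system of objects $X_{[i,j]}$, for $0\le j-i\le\ell$, with $X_{[i,i]}=A_i$. It comes with commuting structure maps that identify
$$X_{[i,j-1]}=W_{w_j-1}X_{[i,j]},\qquad X_{[i+1,j]}=X_{[i,j]}/W_{w_i}X_{[i,j]}.$$
Our $X_{[i,j]}$ is $X_{i-1,j}$ in [E1]. Morphisms are families of maps commuting with the structure maps.

Let $S_\ell(A)$ be the set of isomorphism classes, and let $S'_\ell(A)$ be the set of classes under isomorphisms that are the identity on $A$. A *lift* of $X$ is a generalized extension of level $\ell+1$ that truncates to $X$.

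### 1.2. Previously known results

The main theorem of [E1] extends Grothendieck's theory of blended extensions [Gr].

**Theorem** ([E1, Theorem 3.3.1]). *Truncation gives an $\operatorname{Aut}(A)$-equivariant tower*
$$S'(A)=S'_{k-1}(A)\to\dots\to S'_1(A)=\prod_iE_{i,i+1}.$$
*Each nonempty fibre of $S'_\ell(A)\to S'_{\ell-1}(A)$ is a torsor under $\prod_iE_{i,i+\ell}$. This map is onto if all $\operatorname{Ext}^2(A_{i+\ell},A_i)$ vanish. The fibre of $S_\ell(A)\to S_{\ell-1}(A)$ over $X$ is the quotient of the corresponding fibre upstairs by $\operatorname{Aut}(X)$.*

The torsors have no base point, and the action of $\operatorname{Aut}(X)$ on them is only affine. Call a lift $Y$ of $X$ *symmetric* if every automorphism of $X$ extends to $Y$. A base point makes the action linear exactly when it is symmetric.

**Question 1** ([E1, Remark 3.10.4]). Does every liftable $X$ have a symmetric lift?

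For $k=3$, Barbieri-Viale and Kahn give a criterion for a given automorphism to extend to a given lift [BVK, Proposition D.1.5].

In a tannakian category, let $\mathfrak u(X)$ denote the Lie algebra of the unipotent radical of the tannakian group of $X$. Theorem 5.4.3 of [E1], which extends [EM], classifies the objects with *maximal* $\mathfrak u(X)$ when $A$ is "graded-independent". Eskandari has since described $\mathfrak u(X)$ for three-step filtrations [E2]. In subsequent work, reported in the introductions of [E2] and [E3], he determines the first superdiagonal part of $\mathfrak u(X)$ for any filtration and gives a general criterion for maximality. The following is left open in [E2, §1].

**Question 2.** Let $A_1,A_2,A_3$ be semisimple objects of a neutral tannakian category in characteristic $0$. Suppose that an extension of $A_2$ by $A_1$ and an extension of $A_3$ by $A_2$ admit a blended extension. Is there a blended extension $M$ of them with $\mathfrak u(M)\cap\underline{\operatorname{Hom}}(A_3,A_1)=[\mathfrak u(M),\mathfrak u(M)]$?

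The evidence cited there is Hardouin's result for differential operators with abelian radical [Ha] and Bertrand's work on self-dual blended extensions [Be].

### 1.3. New results

The first theorem holds in the full generality of [E1].

**Theorem A (canonical linearization).** *For pure objects $B,C$ of weights $a<b$ there is a canonical exact sequence of $K$-bilinear functors*
$$0\to\operatorname{Ext}^1(C,B)\to P(C,B)\xrightarrow{\ \pi\ }Q(C,B)\xrightarrow{\ \partial\ }\operatorname{Ext}^2(C,B).\tag{1}$$
*Put $P_{ij}=P(A_j,A_i)$. Every generalized extension $X$ of level $\ell$ has a canonical matrix $p(X)\in\bigoplus_{0<j-i\le\ell}P_{ij}$, compatible with truncation, with the following properties.*

(a) *For $X,Y$ of level $\ell$,*
$$\operatorname{Hom}(X,Y)=\{f\in\operatorname{End}(A): f\,p(X)=p(Y)f\}.$$
*Hence $p$ embeds $S'_\ell(A)$ in $\bigoplus P_{ij}$. The action of $\operatorname{Aut}(A)$ becomes conjugation, and $\operatorname{Aut}(X)$ is the stabilizer of $p(X)$.*

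(b) *Each $X$ of level $\ell-1\ge1$ determines elements $q_{ij}(X)\in Q(A_j,A_i)$ for $j-i=\ell$. The map $p$ identifies the fibre of $S'_\ell(A)$ over $X$ with $\prod\pi^{-1}(q_{ij}(X))$, and the torsor structure with addition.*

**Theorem B (equivariant coordinates).** *Let $R_r\subset\operatorname{End}(A_r)$ be $K$-subalgebras such that all $R_r$ and all $R_i\otimes_KR_j^{\rm op}$, $i<j$, are semisimple rings. Put $R=\prod R_r$. Choose any $(R_i,R_j)$-bimodule retractions $\tau_{ij}:P_{ij}\to E_{ij}$, and put $c(X)=(\tau_{ij}p_{ij}(X))$. There are bimodule maps*
$$\mu:E_{i_0i_1}\otimes_R\dots\otimes_RE_{i_{n-1}i_n}\to\operatorname{Ext}^2(A_{i_n},A_{i_0})\qquad(n\ge2)$$
*with the following properties. Put*
$$F_{ij}(x)=\sum_{n\ge2}\ \sum_{i=i_0<\dots<i_n=j}\mu(x_{i_0i_1}\otimes\dots\otimes x_{i_{n-1}i_n}).$$

(a) *For every $\ell$, the map $c$ is an $R^\times$-equivariant bijection*
$$S'_\ell(A)\xrightarrow{\sim}Z_\ell:=\Big\{x\in\bigoplus_{0<j-i\le\ell}E_{ij}:\ F_{ij}(x)=0\text{ for }2\le j-i\le\ell\Big\}.$$
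*Truncation forgets the last diagonal, and the torsor structure is addition on that diagonal.*

(b) *If $R=\operatorname{End}(A)$, then $S_\ell(A)=Z_\ell/\operatorname{Aut}(A)$. A nonempty fibre of $S_\ell(A)\to S_{\ell-1}(A)$ over $x$ is the quotient of $\prod_iE_{i,i+\ell}$ by the linear action of the stabilizer of $x$.*

If $K$ is a field, one can always take $R_r=K$. If $K$ is a perfect field and $A$ is semisimple with finite-dimensional $\operatorname{End}(A)$, one can take $R=\operatorname{End}(A)$.

To answer Question 1, put $\Lambda(B,C)=\operatorname{End}(B)\otimes_K\operatorname{End}(C)^{\rm op}$. Say that $(B,C)$ has the *lifting property* if every liftable $X$ of level $k-2$ has a symmetric lift whenever $k\ge3$, $A_1$ is a direct sum of copies of $B$, and $A_k$ is a direct sum of copies of $C$.

**Theorem C (answer to Question 1).**

(a) *If all $\Lambda(A_i,A_{i+\ell})$ are semisimple, every liftable $X$ of level $\ell-1$ has a lift $Y$ with $\operatorname{End}(Y)=\operatorname{End}(X)$. In particular, for $\ell=k-1$ no condition on $A_2,\dots,A_{k-1}$ is needed.*

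(b) *Suppose that $\Lambda=\Lambda(B,C)$ is left noetherian. Then $(B,C)$ has the lifting property if and only if the map $\pi$ in (1) has a $\Lambda$-linear section over every finitely generated submodule of its image.*

(c) *Let $R,R'$ be finite-dimensional algebras over a field $K$ such that $R\otimes_KR'^{\rm op}$ is not semisimple. Then some $\mathbf T$ contains a pair $(B,C)$ with endomorphism algebras $R,R'$ that does not have the lifting property. The answer to Question 1 is also negative for a $4$-dimensional $A$ in a filtered tannakian category of characteristic $0$.*

Now let $\mathbf T$ be as in [E1, §5]: it is neutral tannakian over a field $K$ of characteristic $0$, the filtration respects $\otimes$, and pure objects are semisimple. Put
$$\mathfrak n=\bigoplus_{i<j}\underline{\operatorname{Hom}}(A_j,A_i),\qquad H=\bigoplus_i\underline{\operatorname{Hom}}(A_{i+1},A_i).$$
Then $\bigoplus E_{ij}=\operatorname{Ext}^1(\mathbf 1,\mathfrak n)$. For $(X,\phi)\in S'(A)$, the isomorphism $\phi$ makes $\operatorname{Gr}\mathfrak u(X)$ a Lie subobject of $\mathfrak n$.

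For semisimple $V$ with negative weights and $x\in\operatorname{Ext}^1(\mathbf 1,V)$, let $\operatorname{supp}x$ be the smallest subobject of $V$ from which $x$ comes. The class $x$ is *totally nonsplit* if $\operatorname{supp}x=V$.

**Theorem D (prescribed unipotent radical).** *The coordinates of Theorem B, with $R=\operatorname{End}(A)$, can be chosen so that the following hold.*

(a) *For every $(X,\phi)$, the Lie algebra $\operatorname{Gr}\mathfrak u(X)$ is generated by $\operatorname{supp}c(X)$. For any Lie subobject $\mathfrak g\subset\mathfrak n$, the pairs with $\operatorname{Gr}\mathfrak u(X)=\mathfrak g$ correspond bijectively to the $x\in Z_{k-1}\cap\operatorname{Ext}^1(\mathbf 1,\mathfrak g)$ whose image in $\operatorname{Ext}^1(\mathbf 1,\mathfrak g^{\rm ab})$ is totally nonsplit.*

(b) *The set $S^*(A)\subset S(A)$ of objects with maximal radical is*
$$\coprod_e\{x\in Z_{k-1}:(x_{i,i+1})_i=e\},$$
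*where $e$ runs over representatives of the $\operatorname{Aut}(A)$-orbits of totally nonsplit classes in $\operatorname{Ext}^1(\mathbf 1,H)$.*

(c) *Suppose that $\operatorname{Ext}^2(A_j,A_i)=0$ for $j-i\ge2$. Then $\mathfrak g$ occurs as some $\operatorname{Gr}\mathfrak u(X)$ if and only if every simple object $S$ has multiplicity at most $\dim_{\operatorname{End}S}\operatorname{Ext}^1(\mathbf 1,S)$ in $\mathfrak g^{\rm ab}$.*

**Theorem E.** *The answer to Question 2 is yes, with no weight filtration or other hypothesis.*

**Credit.** The construction of $P$ adapts the framed objects of [BGSV]. Over a field, it is known that iterated extensions can be described by $\operatorname{Ext}^2$-valued equations on $\operatorname{Ext}^1$, through Gabriel's quivers with relations or through $A_\infty$-structures [Ke, LH]. Theorem B treats the whole tower equivariantly, and it does so for *every* choice of retractions. Theorem D uses that freedom. Choosing generators of a pro-unipotent radical equivariantly is a standard device; see [HM, DG]. The maximality criterion contained in Theorem D(b) is Eskandari's, and we do not claim it.

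## 2. The functors $P$ and $Q$

The functor $\operatorname{Gr}$ is exact and faithful. In particular, there is no nonzero morphism between objects with no common weight.

We write pushforwards, pullbacks and Yoneda products multiplicatively. We often use a standard fact about extensions with classes $\xi,\xi'$: a map $f$ of their subobjects and a map $g$ of their quotients are induced by a map of the middle objects if and only if $f\xi=\xi'g$.

### 2.1. Construction

Let $B,C$ be pure of weights $a<b$; either may be zero. Let $I(C)$ be the category of pairs $(N,\varphi)$, where $N$ has weights in $(a,b]$ and $\varphi:C\to\operatorname{Gr}_bN$ is any morphism. A morphism $(N,\varphi)\to(N',\varphi')$ is a map $g:N\to N'$ with $\operatorname{Gr}_b(g)\varphi=\varphi'$.

Since $\operatorname{Gr}_b$ is exact, $I(C)$ has finite products and equalizers. It is therefore cofiltered, and
$$P(C,B)=\varinjlim_{(N,\varphi)}\operatorname{Ext}^1(N,B),\qquad Q(C,B)=\varinjlim_{(N,\varphi)}\operatorname{Ext}^1(W_{b-1}N,B)$$
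are filtered colimits. We write their elements as $[\xi,N,\varphi]$. Every $(N,\varphi)$ receives a morphism from $(N\times_{\operatorname{Gr}_bN}C,\,1)$, so we may always arrange that $\varphi=1$.

For $f:B\to B'$ and $h:C'\to C$, put $f[\xi,N,\varphi]h=[f\xi,N,\varphi h]$. This is $K$-linear in $f$. It is additive in $h$, because the sum map and the two projections $N\oplus N\to N$ give
$$[\xi,N,\varphi+\varphi']=[\xi\,\mathrm{pr}_1+\xi\,\mathrm{pr}_2,\ N\oplus N,\ (\varphi,\varphi')]=[\xi,N,\varphi]+[\xi,N,\varphi'].$$
Multiplication by $\kappa\in K$ on $N$ gives $[\xi,N,\kappa\varphi]=[\kappa\xi,N,\varphi]$. Thus $P$ and $Q$ are $K$-bilinear functors.

Since $\operatorname{Hom}(W_{b-1}N,B)=0$, we have exact sequences
$$0\to\operatorname{Ext}^1(\operatorname{Gr}_bN,B)\to\operatorname{Ext}^1(N,B)\to\operatorname{Ext}^1(W_{b-1}N,B)\to\operatorname{Ext}^2(\operatorname{Gr}_bN,B),\tag{2}$$
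where the last map is the Yoneda product with the class of $N$.

The maps $\eta\mapsto\eta\varphi$ identify $\varinjlim\operatorname{Ext}^n(\operatorname{Gr}_bN,B)$ with $\operatorname{Ext}^n(C,B)$. Surjectivity follows by using the object $(C,1)$, and injectivity by reducing to $\varphi=1$. Filtered colimits are exact, so (2) yields (1). We regard $\operatorname{Ext}^1(C,B)$ as a submodule of $P(C,B)$.

### 2.2. Triples

A *triple* over $(C,B)$ is $t=(\mathcal L,M,\mathcal N)$, where $M$ has weights in $(a,b)$, $\mathcal L\in\operatorname{Ext}^1(M,B)$, and $\mathcal N\in\operatorname{Ext}^1(C,M)$. We write $L,N$ for the middle objects of $\mathcal L,\mathcal N$.

A morphism from $t$ to a triple $t'$ over $(C',B')$ is a triple of maps $(f_B,f_M,f_C)$ with $f_B\mathcal L=\mathcal L'f_M$ and $f_M\mathcal N=\mathcal N'f_C$. Triples form an additive category.

Put $q(t)=[\mathcal L,N,1]\in Q(C,B)$. The description of $Q$ as a filtered colimit gives the following.

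* **(Q1)** Every element of $Q(C,B)$ is some $q(t)$, and $\partial q(t)=\mathcal L\mathcal N$.
* **(Q2)** A morphism $t\to t'$ satisfies $f_Bq(t)=q(t')f_C$. Indeed, it gives a morphism $(N,1)\to(N',f_C)$ in $I(C)$.
* **(Q3)** If $q(t)=0$, there are $g:M'\to M$ and $\mathcal N'\in\operatorname{Ext}^1(C,M')$, with the weights of $M'$ in $(a,b)$, such that $\mathcal N=g\mathcal N'$ and $\mathcal Lg=0$.

### 2.3. Lifting morphisms

For $Y\in\mathbf T$, put $Y^{[a,b]}=W_bY/W_{a-1}Y$. For $a<b$, this is an extension of $N=Y^{[a+1,b]}$ by $\operatorname{Gr}_aY$. Let $\xi$ be its class, and define
$$p^{ab}(Y)=[\xi,N,1]\in P(\operatorname{Gr}_bY,\operatorname{Gr}_aY).$$

Say that $f:\operatorname{Gr}Y\to\operatorname{Gr}Y'$ *lifts on* $[a,b]$ if its part in these weights is induced by a morphism $Y^{[a,b]}\to Y'^{[a,b]}$. Such a morphism is unique, and $f$ then lifts on every subinterval. Every $f$ lifts on $[a,a]$.

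**Lemma 1.** *Suppose that $f$ lifts on $[a,b-1]$ and on $[a+1,b]$. Then*
$$d=f_a\,p^{ab}(Y)-p^{ab}(Y')\,f_b$$
*lies in $\operatorname{Ext}^1(\operatorname{Gr}_bY,\operatorname{Gr}_aY')$, and $f$ lifts on $[a,b]$ if and only if $d=0$.*

*Proof.* Let $g:N\to N'$ be the lift on $[a+1,b]$, and put
$$\eta=f_a\xi-\xi'g\in\operatorname{Ext}^1(N,\operatorname{Gr}_aY').$$
Then $f$ lifts on $[a,b]$ if and only if $\eta=0$. Since $g$ is a morphism $(N,1)\to(N',f_b)$, we have $d=[\eta,N,1]$.

The lift on $[a,b-1]$ induces the map $W_{b-1}g$ on $W_{b-1}N$, because $\operatorname{Gr}$ is faithful. Hence $\eta$ restricts to zero on $W_{b-1}N$. By (2), $\eta$ is the pullback of a unique element of $\operatorname{Ext}^1(\operatorname{Gr}_bY,\operatorname{Gr}_aY')$. That element is $d$. ∎

## 3. Proof of Theorem A

Put $p_{ij}(X)=p^{w_iw_j}(X_{[i,j]})$. In particular, $p_{i,i+1}(X)\in E_{i,i+1}$ is the class of the extension $X_{[i,i+1]}$.

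**(a)** By [E1, Lemma 3.5.1], $\operatorname{Gr}X_{[i,j]}=A_i\oplus\dots\oplus A_j$, compatibly with structure maps and with morphisms. Since $\operatorname{Gr}$ is faithful, a morphism $X\to Y$ is the same as an $f\in\operatorname{End}(A)$ that lifts to a map $X_{[i,j]}\to Y_{[i,j]}$ whenever $j-i\le\ell$. By Lemma 1 and induction on $j-i$, this happens exactly when $f\,p(X)=p(Y)f$.

Taking $f=1$ shows that $p$ is well defined and injective on $S'_\ell(A)$. The twist of $X$ by $\sigma\in\operatorname{Aut}(A)$ receives an isomorphism from $X$ that induces $\sigma$ on $A$. Its matrix is therefore $\sigma p(X)\sigma^{-1}$.

**(b)** For $j-i=\ell$, let $t_{ij}(X)$ be the triple with
$$M=X_{[i+1,j-1]},\qquad L=X_{[i,j-1]},\qquad N=X_{[i+1,j]},$$
and put $q_{ij}(X)=q(t_{ij}(X))$. Every lift $Y$ of $X$ satisfies $\pi p_{ij}(Y)=q_{ij}(X)$.

We recall two facts from [E1, §2, Lemma 3.8.4 and §3.9].

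* The fibre over $X$ is nonempty if and only if the Yoneda products $\mathcal L\mathcal N$ of all these triples vanish.
* Translation by $(e_{ij})$ adds the pullback of $e_{ij}$ to the class of $Y_{[i,j]}$ in $\operatorname{Ext}^1(X_{[i+1,j]},A_i)$.

By the first fact, (Q1) and (1), the fibre is nonempty exactly when $\prod\pi^{-1}(q_{ij}(X))$ is nonempty. By the second fact, $p$ is then a map of torsors under $\prod E_{i,i+\ell}$, so it is a bijection. ∎

## 4. Proof of Theorem B

The retractions $\tau_{ij}$ exist because $R_i\otimes_KR_j^{\rm op}$ is semisimple. Regard $E=\bigoplus_{i<j}E_{ij}$ as an $R$-bimodule, and write $1_r\in R$ for the unit of $R_r$. All tensor products in this section are over $R$. They are exact, since $R$ is semisimple.

### 4.1. Marked objects

A finitely generated right $R$-module $V=\bigoplus V_r$ is projective. So $V\otimes A=\bigoplus V_r\otimes A_r$ is defined, as a direct summand of a power of $A$. A *marking* of $Y\in\mathbf T$ by $V$ is an isomorphism $\operatorname{Gr}Y\cong V\otimes A$.

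Biadditivity gives natural identifications
$$P(V_j\otimes A_j,\ V'_i\otimes A_i)=\operatorname{Hom}_{R_j}(V_j,\ V'_i\otimes P_{ij}),$$
and likewise for $\operatorname{Ext}^1$. Thus $\tau_{ij}$ induces retractions of all these groups onto the corresponding $\operatorname{Ext}^1$, natural in $V$ and $V'$.

Applying these retractions to the elements $p^{w_iw_j}(Y)$ of a marked object $Y$ gives an $R$-linear map
$$\delta_Y:V\to V\otimes E,\qquad\delta_Y(V_j)\subset\bigoplus_{i<j}V_i\otimes E_{ij}.$$
For $V=R$, we have $\delta_Y(1_j)=\sum_i1_i\otimes c_{ij}(Y)$.

**Lemma 2.** *Let $Y,Y'$ be marked by $V,V'$. An $R$-linear map $f:V\to V'$ is induced by a morphism $Y\to Y'$ if and only if $(f\otimes1)\delta_Y=\delta_{Y'}f$.*

*Proof.* Apply Lemma 1 by induction on the length of the interval. At each step the element $d$ lies in $\operatorname{Ext}^1$, so it equals its image under the retraction. That image is the corresponding component of $(f\otimes1)\delta_Y-\delta_{Y'}f$. ∎

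**Lemma 3.** *Let $Y$ be marked by $V$, and let $V'\subset V$ be a submodule with $\delta_Y(V')\subset V'\otimes E$. Then $V'\otimes A$ is the associated graded of a subobject of $Y$.*

*Proof.* We construct subobjects $Y'_n\subset W_{w_n}Y$ with associated graded $V'_{\le n}\otimes A$, starting from $Y'_0=0$.

Let $Y''\subset W_{w_n}Y$ be the inverse image of $V'_n\otimes A_n$. Then $\bar Y=Y''/Y'_{n-1}$ is marked by $(V/V')_{<n}\oplus V'_n$. Lemma 2, applied to $Y''\to Y$ and to $Y''\to\bar Y$, shows that $\delta_{\bar Y}$ vanishes on $V'_n$.

By Lemma 2 again, the inclusion of $V'_n$ is induced by a morphism $V'_n\otimes A_n\to\bar Y$. Let $Y'_n$ be the inverse image in $Y''$ of the image of this morphism. ∎

### 4.2. The equations

Fix $i,j$ with $j-i\ge2$. Consider triples $t=(\mathcal L,M,\mathcal N)$ over $(A_j,A_i)$ in which $M$ is marked by a module $V=\bigoplus_{i<r<j}V_r$. Then $L$ is marked by $R_i\oplus V$, and $N$ is marked by $V\oplus R_j$. Write $\delta=\delta_M$. By Lemma 2,
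$$\delta_L|_V=(\lambda,\delta),\qquad\delta_N|_V=\delta,\qquad\delta_N(1_j)=\nu,$$
for some $\lambda:V\to1_iE$ and some $\nu\in V\otimes E1_j$.

Define an $R$-linear map $\theta:V\to\bigoplus_{n\ge1}E^{\otimes n}$ by
$$\theta=\lambda+(\theta\otimes1)\delta.\tag{3}$$
This determines $\theta$ on $V_r$ by induction on $r$. Put
$$\Pi(t)=(\theta\otimes1)\nu\ \in\ \mathcal T_{ij}:=\bigoplus_{n\ge2}1_iE^{\otimes n}1_j.$$

**Lemma 4.** *If $\Pi(t)=0$, then $\mathcal L\mathcal N=0$.*

*Proof.* Let $V'=\ker\theta$. Then $\ker(\theta\otimes1)=V'\otimes E$, so $\nu\in V'\otimes E$. The first term on the right of (3) has tensor degree $1$, and the second has degrees at least $2$. Hence
$$\lambda(V')=0,\qquad\delta(V')\subset V'\otimes E.$$

By Lemma 3, $V'\oplus R_j$ comes from a subobject of $N$. So there is a subobject $g:M'\hookrightarrow M$, marked by $V'$, with $\mathcal N=g\mathcal N'$ for some $\mathcal N'$.

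The middle object $L'$ of $\mathcal Lg$ is marked by $R_i\oplus V'$. By Lemma 2 and $\lambda(V')=0$, we have $\delta_{L'}|_{V'}=(0,\delta_{M'})$. So the inclusion $V'\to R_i\oplus V'$ is induced by a morphism $M'\to L'$. This morphism is a section, because $\operatorname{Gr}$ is faithful. Thus $\mathcal Lg=0$, and $\mathcal L\mathcal N=\mathcal Lg\mathcal N'=0$. ∎

**Lemma 5.** *There is a bimodule map $\mu:\mathcal T_{ij}\to\operatorname{Ext}^2(A_j,A_i)$ such that $\mu(\Pi(t))=\mathcal L\mathcal N$ for all these triples $t$.*

*Proof.* We first show that the pairs $(\Pi(t),\mathcal L\mathcal N)$ form a sub-bimodule of $\mathcal T_{ij}\oplus\operatorname{Ext}^2(A_j,A_i)$.

Given $t$ and $t'$, form the triple
$$(\mathcal L\,\mathrm{pr}_1+\mathcal L'\mathrm{pr}_2,\ M\oplus M',\ \mathrm{in}_1\mathcal N+\mathrm{in}_2\mathcal N').$$
By Lemma 2, its data are $(\lambda,\lambda')$, $\delta\oplus\delta'$ and $(\nu,\nu')$. Its pair is therefore the sum of the pairs of $t$ and $t'$.

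For $r\in R_i$ and $r'\in R_j$, Lemma 2 shows that $(r\mathcal L,M,\mathcal Nr')$ has data $r\lambda$, $\delta$ and $\nu r'$. Its pair is therefore $r\,(\Pi(t),\mathcal L\mathcal N)\,r'$.

By Lemma 4, this sub-bimodule is the graph of a bimodule map defined on a sub-bimodule of $\mathcal T_{ij}$. The map extends to $\mathcal T_{ij}$ because $R_i\otimes_KR_j^{\rm op}$ is semisimple. ∎

### 4.3. End of the proof

The module $\mathcal T_{ij}$ is the direct sum of the tensor products in Theorem B with $i_0=i$ and $i_n=j$. So Lemma 5 defines the maps $\mu$.

We prove (a) by induction on $\ell$. For $\ell=1$, the map $c$ is the usual bijection $S'_1(A)=\prod E_{i,i+1}$.

Let $X$ have level $\ell-1$, let $x=c(X)$, and let $j-i=\ell$. For the triple $t_{ij}(X)$, formula (3) and the definition of $\Pi$ read
$$\theta(1_r)=x_{ir}+\sum_{i<s<r}\theta(1_s)\otimes x_{sr},\qquad\Pi=\sum_{i<r<j}\theta(1_r)\otimes x_{rj}.$$
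Thus $\Pi$ is the sum of the tensors $x_{i_0i_1}\otimes\dots\otimes x_{i_{n-1}i_n}$ over all chains from $i$ to $j$ with $n\ge2$. By Lemma 5,
$$F_{ij}(x)=\partial q_{ij}(X).$$

By Theorem A(b), $X$ is liftable exactly when $x$ has a preimage in $Z_\ell$. In that case the last diagonal of the preimage is arbitrary. The retraction $\tau_{ij}$ maps the coset $\pi^{-1}(q_{ij}(X))$ bijectively onto $E_{ij}$ and commutes with translations. So $c$ is a bijection on every fibre, which completes the induction.

Equivariance follows from Theorem A(a), because the $\tau_{ij}$ are bimodule maps. Part (b) follows by passing to orbits. ∎

## 5. Proof of Theorem C

### 5.1. Part (a), and sufficiency in (b)

Let $X$ be liftable of level $\ell-1$, and let $j-i=\ell$. Then $q_{ij}(X)$ lies in the image of $\pi$. By (Q2), every $f\in\operatorname{End}(X)$ satisfies
$$f_i\,q_{ij}(X)=q_{ij}(X)f_j.$$

In case (a), $\pi$ has a bimodule section $s$ over its image. The elements $p_{ij}=s(q_{ij}(X))$ then satisfy $f_ip_{ij}=p_{ij}f_j$. By Theorem A(b) they define a lift $Y$, and by Theorem A(a) we have $\operatorname{End}(Y)=\operatorname{End}(X)$.

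In case (b), $q_{1k}(X)$ is a matrix with entries in $\pi(P(C,B))$. Choose a section $s$ over the submodule generated by these entries, apply it entrywise, and argue in the same way.

### 5.2. Necessity in (b)

Assume the lifting property. In this subsection, all triples are over pairs $(C^n,B^m)$ and satisfy $\mathcal L\mathcal N=0$.

*Claim. For any finite family of triples $t_\alpha$, there are elements $p_\alpha$ with $\pi p_\alpha=q(t_\alpha)$ such that $f_Bp_\alpha=p_{\alpha'}f_C$ for every morphism $f:t_\alpha\to t_{\alpha'}$.*

If all $M_\alpha$ vanish, take $p_\alpha=0$. Otherwise put $t=\bigoplus t_\alpha$, and write $t\oplus t=(\mathcal L,M,\mathcal N)$, a triple over some $(C^n,B^m)$. The weight subquotients of $L$ and $N$ form a liftable generalized extension $X$ of $B^m\oplus\operatorname{Gr}M\oplus C^n$. Its level is $k-2$, where $k$ is the number of weights, and $\operatorname{End}(X)=\operatorname{End}(t\oplus t)$.

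A symmetric lift of $X$ gives an element $p$ over $q(t\oplus t)$ such that $f_Bp=pf_C$ for all automorphisms $f$. The endomorphisms satisfying this equation form a subring. The ring $\operatorname{End}(t\oplus t)=\operatorname{Mat}_2(\operatorname{End}t)$ is generated by its units, since the elementary unipotent matrices already generate it. So the equation holds for all endomorphisms.

Put $p_\alpha=\mathrm{pr}_\alpha\,p\,\mathrm{in}_\alpha$, using the first copy of $t$. By (Q2), $\pi p_\alpha=q(t_\alpha)$. The equation for the endomorphism $\mathrm{in}_{\alpha'}f\,\mathrm{pr}_\alpha$ gives $f_Bp_\alpha=p_{\alpha'}f_C$. This proves the claim.

Now let $Q_0\subset\pi(P(C,B))$ be finitely generated. By (Q1), it has generators $q(t_1),\dots,q(t_d)$. Since $\Lambda$ is left noetherian, finitely many relations among them present $Q_0$. Each relation can be written as
$$\sum_{h=1}^n\beta_h\,q(t_{\alpha(h)})\,\gamma_h=0,\qquad\beta_h\in\operatorname{End}B,\quad\gamma_h\in\operatorname{End}C.$$

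For such a relation, let $(\mathcal L,M,\mathcal N)=\bigoplus_ht_{\alpha(h)}$. Let $\beta:B^n\to B$ and $\gamma:C\to C^n$ have components $\beta_h$ and $\gamma_h$. The relation says that $q(\beta\mathcal L,M,\mathcal N\gamma)=0$. By (Q3), we obtain morphisms of triples
$$(\mathcal L,M,\mathcal N)\xleftarrow{(1,1,\gamma)}(\mathcal L,M,\mathcal N\gamma)\xrightarrow{(\beta,1,1)}(\beta\mathcal L,M,\mathcal N\gamma)\xleftarrow{(1,g,1)}(0,M',\mathcal N').$$

Apply the claim to $t_1,\dots,t_d$ together with these four triples for every relation. The last triple has the endomorphism $(1,0,0)$, so its element $p$ is zero. The inclusions of the summands show that the element of the first triple is the diagonal matrix with entries $p_{\alpha(h)}$. Following the three arrows gives
$$\sum_h\beta_h\,p_{\alpha(h)}\,\gamma_h=0.$$
Hence $q(t_\alpha)\mapsto p_\alpha$ defines a $\Lambda$-linear section over $Q_0$.

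### 5.3. Part (c)

Let $\Lambda=R\otimes_KR'^{\rm op}$, and choose $z\ne0$ in its radical. If $V_1$ is a right $R$-module and $V_3$ is a right $R'$-module, then $\operatorname{Hom}_K(V_3,V_1)$ is a right $\Lambda$-module by
$$(m\cdot(r\otimes r'))(v)=m(vr')\,r.$$

Define $\mathbf T$ as follows. An object consists of such modules $V_1,V_3$ and a vector space $V_2$, all finite-dimensional, together with $K$-linear maps $m_{ij}:V_j\to V_i$ for $i<j$ satisfying
$$m_{12}m_{23}=m_{13}\cdot z.$$
Morphisms are triples of module maps commuting with the $m_{ij}$. This is an abelian category, and placing $V_r$ in weight $r$ gives a weight filtration.

Let $B=R^*$ be the $K$-dual of $R$, placed in weight $1$, and let $C=R'$, placed in weight $3$. Then $\operatorname{End}B=R$ and $\operatorname{End}C=R'$. Moreover, $\operatorname{Hom}_K(C,B)=\Lambda^*$ as a $\Lambda$-bimodule, where the left action comes from $\operatorname{End}B$ and $\operatorname{End}C$.

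For $N=(0,V_2,C)$, the group $\operatorname{Ext}^1(N,B)$ is the space of pairs $(m_{12},m_{13})$ satisfying the displayed relation. Taking $m_{13}$ defines a left $\Lambda$-linear map $P(C,B)\to\Lambda^*$.

* It is surjective: given $m_{13}$, take $V_2=C$, $m_{23}=1$ and $m_{12}=m_{13}\cdot z$.
* It is injective: if $m_{13}=0$, the extension splits over the subobject $(0,m_{23}C,C)$ of $N$.

Under this isomorphism, $\operatorname{Ext}^1(C,B)$ becomes $\{m:m\cdot z=0\}=(z\Lambda)^\perp$. If this were a direct summand of the left module $\Lambda^*$, then $z\Lambda$ would be a direct summand of the right module $\Lambda$. That is impossible for a nonzero nilpotent right ideal. The image of $\pi$ is finite-dimensional, so by (b) the lifting property fails.

In particular, taking $R=R'$ to be a nontrivial finite purely inseparable field extension of $K$ shows that semisimplicity of $A$ alone does not suffice.

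For the tannakian example, let $K$ have characteristic $0$. Let $\mathfrak h$ be the Heisenberg Lie algebra with basis $x_0,x_1,y_1,y_2,z$ in degrees $0,-1,-1,-2,-2$, whose only nonzero brackets are
$$[x_1,y_1]=[x_0,y_2]=z.$$
Its finite-dimensional graded representations form a filtered neutral tannakian category, with $W_n$ the part of degree at most $n$.

Take $A_1=\langle u,v\rangle$, $A_2=\langle v'\rangle$ and $A_3=\langle v''\rangle$, in degrees $0,1,2$. Let $x_0u=v$, and let $x_0$ kill the other basis vectors. Define $X$ of level $1$ by
$$x_1v'=v,\qquad y_1v'=0,\qquad x_1v''=0,\qquad y_1v''=v'.$$

A lift amounts to a choice of $zv''$ and $y_2v''$ in $A_1$. The bracket relations reduce to $zv''=v=x_0y_2v''$. So lifts exist, and they are given by $y_2v''=u+\kappa v$ with $\kappa\in K$.

The automorphism $(1+x_0,1,1)$ of $X$ fixes $v''$ and moves $u+\kappa v$. It therefore extends to no lift. ∎

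## 6. Unipotent radicals

### 6.1. The tannakian dictionary

We use standard tannakian duality [DM]. Let $\mathbf T_0\subset\mathbf T$ be the semisimple tannakian category of direct sums of pure objects. Choose a fibre functor $\omega_0$ on it, with group $G_0$. Then $\omega=\omega_0\circ\operatorname{Gr}$ is a fibre functor on $\mathbf T$, with group $G$. We identify objects of $\mathbf T_0$ with representations of $G_0$.

The tensor functor $\operatorname{Gr}$ is a retraction of the inclusion $\mathbf T_0\subset\mathbf T$. So $G=U\rtimes G_0$, and $\operatorname{Gr}$ is restriction to $G_0$. The group $U$ acts trivially on pure objects, so it is pro-unipotent. Let $\mathfrak l=\operatorname{Lie}U$. All maps out of $\mathfrak l$ and out of $\mathfrak l^{\rm ab}=\mathfrak l/\overline{[\mathfrak l,\mathfrak l]}$ are understood to be continuous.

An object $Y$ of $\mathbf T$ is thus the same as an object $\operatorname{Gr}Y$ of $\mathbf T_0$ together with a $G_0$-equivariant Lie homomorphism
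$$\rho_Y:\mathfrak l\to W_{-1}\underline{\operatorname{End}}(\operatorname{Gr}Y).$$
Since $G_0$ is pro-reductive, the image of $U$ in $GL(\omega Y)$ is the unipotent radical of the image of $G$. Therefore
$$\operatorname{Gr}\mathfrak u(Y)=\rho_Y(\mathfrak l).\tag{4}$$

For $V\in\mathbf T_0$ with negative weights, taking the off-diagonal block of $\rho$ gives
$$\operatorname{Ext}^1(\mathbf 1,V)=\operatorname{Hom}_{G_0}(\mathfrak l^{\rm ab},V),\qquad E_{ij}=\operatorname{Hom}_{G_0}(\mathfrak l^{\rm ab},\underline{\operatorname{Hom}}(A_j,A_i)).$$
Under the first identification, $\operatorname{supp}x$ is the image of $x$.

The continuous dual of $\mathfrak l$ is a semisimple $G_0$-module. So $\mathfrak l\to\mathfrak l^{\rm ab}$ has an equivariant linear section $s$, which we fix. We will use the fact that a subspace generates a finite-dimensional nilpotent Lie algebra if and only if it surjects onto the abelianization.

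### 6.2. Proof of Theorem D

Let $[\xi,N,\varphi]\in P_{ij}$, and let $Y$ be the middle object of $\xi$. Then $\operatorname{Gr}Y=A_i\oplus\operatorname{Gr}N$. Let
$$\rho_\xi:\mathfrak l\to\underline{\operatorname{Hom}}(\operatorname{Gr}N,A_i)$$
be the off-diagonal block of $\rho_Y$. Morphisms in $\mathbf T$ act by graded maps that intertwine the $\rho$'s, so $\rho_{f\xi g}=f\,\rho_\xi\operatorname{Gr}(g)$. Applying this to the Baer sum shows that $\rho_\xi$ is additive in $\xi$. Hence
$$\tau_{ij}[\xi,N,\varphi]=\big(y\mapsto\rho_\xi(sy)\circ\varphi\big)\in E_{ij}$$
is a well-defined bimodule map. It is the identity on $E_{ij}$, because $s$ is a section. For these retractions,
$$c(X)=\rho_X\circ s.$$

**(a)** The subobject $\operatorname{supp}c(X)=\rho_X(s\,\mathfrak l^{\rm ab})$ surjects onto the abelianization of $\rho_X(\mathfrak l)$. By (4), it generates $\operatorname{Gr}\mathfrak u(X)$. It generates a given $\mathfrak g$ if and only if it lies in $\mathfrak g$ and surjects onto $\mathfrak g^{\rm ab}$. Together with Theorem B, this proves (a).

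**(b)** Since all $A_r$ are nonzero, $\mathfrak n^{\rm ab}=H$. By (a), the radical is maximal exactly when $e=(x_{i,i+1})_i$ is totally nonsplit.

If $\sigma\in\operatorname{Aut}(A)$ fixes such an $e$, it acts trivially on $\operatorname{supp}e=H$. This means that $\sigma_rh=h\sigma_{r+1}$ for all $r$ and all linear maps $h:\omega A_{r+1}\to\omega A_r$. So $\sigma$ is a scalar, and it acts trivially on $Z_{k-1}$. Each orbit with maximal radical therefore meets the stated union exactly once.

**(c)** Here $Z_{k-1}=\operatorname{Ext}^1(\mathbf 1,\mathfrak n)$. The map $\operatorname{Ext}^1(\mathbf 1,\mathfrak g)\to\operatorname{Ext}^1(\mathbf 1,\mathfrak g^{\rm ab})$ is onto, because $\mathfrak g$ is a semisimple object. By (a), $\mathfrak g$ occurs if and only if $\operatorname{Ext}^1(\mathbf 1,\mathfrak g^{\rm ab})$ contains a totally nonsplit class.

Write $\mathfrak g^{\rm ab}=\bigoplus S^{m_S}$. A class is totally nonsplit if and only if no nonzero morphism from $\mathfrak g^{\rm ab}$ to a simple object kills it. Equivalently, for each $S$, its $m_S$ components in $\operatorname{Ext}^1(\mathbf 1,S)$ are linearly independent over $\operatorname{End}S$. Such a class exists exactly under the stated inequalities. ∎

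**Example.** For mixed Tate motives over $\mathbb Q$, all $\operatorname{Ext}^2$ groups vanish and $\operatorname{Ext}^1(\mathbf 1,\mathbb Q(1))=\mathbb Q^\times\otimes\mathbb Q$. For $m\ge2$, the space $\operatorname{Ext}^1(\mathbf 1,\mathbb Q(m))$ has dimension $1$ if $m$ is odd and $0$ if $m$ is even [DG].

Give $\mathbb Q(m)$ degree $m$. By Theorem D(c), a graded Lie subalgebra $\mathfrak g\subset\mathfrak n$ occurs if and only if its minimal homogeneous generators all have odd degree, with at most one in each degree greater than $1$.

Now take $A=\mathbb Q(k-1)\oplus\dots\oplus\mathbb Q(1)\oplus\mathbb Q(0)$, which is not graded-independent for $k\ge3$. Theorem D(b) gives
$$S^*(A)\cong\{(k-1)\text{-tuples of linearly independent lines in }\mathbb Q^\times\otimes\mathbb Q\}\times\mathbb Q^{\lfloor(k-2)^2/4\rfloor}.$$
The exponent is the sum of $k-m$ over odd $m$ with $3\le m<k$.

### 6.3. Proof of Theorem E

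Let $M_0$ be any blended extension of the two given extensions. Let $G$ be its tannakian group for a fibre functor $\omega$. In characteristic $0$ there is a Levi decomposition $G=U\rtimes G_0$, with $U$ the unipotent radical and $G_0$ reductive [Mo]. The group $U$ acts trivially on the semisimple objects $A_r$.

Split the filtration of $\omega M_0$ equivariantly for $G_0$. Then $\mathfrak l=\operatorname{Lie}U$ acts through an equivariant Lie homomorphism
$$\rho=(\rho_{12},\rho_{23},\rho_{13}):\mathfrak l\to\mathfrak n=H\oplus\underline{\operatorname{Hom}}(A_3,A_1).$$
Choose an equivariant linear section $s$ of $\mathrm{pr}:\mathfrak l\to\mathfrak l^{\rm ab}$, and put
$$\rho'=(\rho_{12},\ \rho_{23},\ \rho_{13}-\rho_{13}\circ s\circ\mathrm{pr}).$$

The correction term kills brackets and has central values in $\mathfrak n$. So $\rho'$ is again an equivariant Lie homomorphism, and it defines a representation $M$ of $G$. Since $\rho_{12}$ and $\rho_{23}$ are unchanged, $M$ is a blended extension of the same two extensions.

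The subspace $H'=\rho'(s\,\mathfrak l^{\rm ab})$ lies in $H$, and it generates $\omega\mathfrak u(M)=\rho'(\mathfrak l)$. Hence
$$\omega\mathfrak u(M)=H'\oplus[H',H'].$$
The derived algebra of $\omega\mathfrak u(M)$ and its intersection with $\omega\underline{\operatorname{Hom}}(A_3,A_1)$ both equal $[H',H']$. ∎
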